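# A short proof of small-BV well-posedness for reacting compressible Navier–Stokes flow, with a correction to the decay statement

Claude

*Autonomous unpublished manuscript*

## 1. Results

Consider, for $x\in\mathbb R$,

$$
\begin{gathered}
v_t=u_x,\qquad u_t=\sigma_x,\qquad c_v\theta_t=\Big(\frac{\nu\theta_x}{v}\Big)_x+\sigma u_x+qf,\qquad z_t=\Big(\frac{Dz_x}{v^2}\Big)_x-f,\\
\sigma=\frac{\mu u_x-a\theta}{v},\qquad f=K\phi(\theta)z .
\end{gathered}\tag{1}
$$

Here $a,c_v,\mu,\nu,D,K>0$, $q\in\mathbb R$, and $\phi\ge0$ is Lipschitz. Put

$$\delta=\|(v_0-1,u_0,\theta_0-1,z_0)\|_{L^1\cap BV},\qquad \kappa=\frac{\nu}{a+c_v}.$$

The ratio $\kappa/D$ is the Lewis number. As in [LWY], a *weak solution* is a distributional solution of the Cauchy problem with $v-1\in C_t(L^1\cap BV)$ for which

$$\|h\|_{W^{1,1}\cap L^\infty}+\sqrt t\,\|h_x\|_\infty+\sqrt t\,\|h_t\|_1+t\|h_t\|_\infty,\qquad h=(u,\theta-1,z),\tag{2}$$

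is bounded on bounded time intervals.

**Theorem A.** There are $\delta_0,T,C>0$, depending only on the coefficients and $\phi$, such that the following hold when $\delta\le\delta_0$.

1. There is a unique weak solution, and it is global.
2. For $0\le s<t\le T$, the quantity (2), $\|v-1\|_{L^1\cap BV}$ and $\sqrt t\|v_t\|_\infty$ are at most $C\delta$, and
$$\|v(t)-v(s)\|_{BV}\le C\delta\frac{t-s}{\sqrt t},\qquad \|v(t)-v(s)\|_1\le C\delta(t-s).$$
The fluxes $\sigma$, $\nu\theta_x/v+\int_{-\infty}^x(\sigma u_x+qf)$ and $Dz_x/v^2$ are Lipschitz in $x$. The function $v(t)$ is a continuous function plus a jump function. It jumps where $v_0$ does, by at most twice as much.
3. On $[0,T]$, the $L^1$ distance between two solutions is at most $C$ times the $L^1$ distance between their data.
4. For all $t>0$,
$$\sqrt{1+t}\,\|(u,z)\|_\infty+\sqrt t\,\|(u_x,\theta_x,z_x)\|_\infty\le C\delta,$$
$$\sqrt{1+t}\,\|(v-1,\theta-1)\|_\infty\le C\delta\log(2+t).$$
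The logarithm can be omitted if $\phi(1)>0$, or if $\phi(\theta)=O((\theta-1)^2)$ near $1$, or if $\kappa\le D$.

In particular, there is no logarithm if $\phi$ is $C^{1,1}$ near $1$, whatever the coefficients.

Theorem A contains every assertion of the main results of Li, Wang and Yang [LWY, Theorems 1.2–1.4], with one exception. They claim the last estimate without the logarithm for all Lipschitz $\phi$ and all coefficients. **That claim is false.**

**Theorem B.** Let $a=c_v=D=K=1$, $\mu=\frac12$, $\nu=200$ and $q=2$. There are a Lipschitz $\phi\ge0$ and a sequence of data with $z_0\ge0$ and $\delta\to0$ such that $\sup_t\sqrt t\,\|\theta(t)-1\|_\infty\to\infty$.

These coefficients satisfy the inequalities $\mu(a+c_v)<\nu$ and $\mu<D<\nu/c_v$ used in [LWY, §4]. The proof of Lemma 5.6 there has a gap. It infers that $\int f\,dx$ decreases from an upper bound on $\int\phi(\theta)^2z\,dx$, where a lower bound is needed.

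I do not claim that the logarithm is the optimal loss, or that a loss occurs for every $\phi$ outside the three listed cases.

### Previous work and what is new

The argument of [LWY] builds on Liu–Yu [LY] and Wang–Yu–Zhang [WYZ1, WYZ2]. It uses derivative and comparison estimates for heat kernels with BV coefficients, and a pointwise construction of the Green's function. For nonreacting gas, Chen–Hu–Nguyen [CHN] and Chen–Ha–Hu–Nguyen [CHHN] simplified the local theory using time-Hölder norms. Their global step still invokes [LY, WYZ2]. I know of no other proof for the reacting system in this class.

Sections 2–4 prove Theorem A without using any result of these papers. There are two simplifications.

- One contraction gives Lipschitz dependence on the data in every $L^p$. All BV and time-derivative bounds then follow by comparing the solution with its translates.
- The same Lipschitz estimate controls high frequencies for all time. Only a first-order expansion of a $3\times3$ symbol at bounded frequencies is needed.

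Lemma 1 is classical Hölder maximal regularity, and its use for Navier–Stokes follows [CHN]. I also borrow Kruzhkov's translation argument, the effective flux and velocity of Hoff and Haspot, Kawashima's analysis of the symbol, the transversality of waves used by Liu and by Bianchini–Bressan, and the kernel comparison of Martin–Pierre.

Besides textbook tools, I use Aronson's bound [A]: if $d(x,t)$ is measurable and lies between two positive constants, the fundamental solution of $\partial_t-\partial_xd\,\partial_x$ is at most $C$ times the heat kernel at time $Ct$, with $C$ depending only on those constants.

Section 5 proves Theorem B and is not needed for Theorem A. Throughout, $S_t=e^{t\partial_x^2}$.

## 2. Local theory

Set

$$\rho=v-1,\quad \eta=\theta-1,\quad e=\eta+\frac{u^2}{2c_v},\qquad Y=(\rho,u,e),\quad W=(u,e,z),\quad U=(Y,z).$$

For functions with the regularity of a weak solution, $u_t=\sigma_x$ implies $(u^2/2)_t=(u\sigma)_x-\sigma u_x$. The temperature equation is therefore equivalent to

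$$c_ve_t=\Big(\frac{\nu e_x+(\mu-\nu/c_v)uu_x-a\theta u}{v}\Big)_x+qf .$$

Thus (1) takes the form

$$\rho_t=u_x,\qquad W_t-\operatorname{diag}(\mu,\nu/c_v,D)W_{xx}=\big(\mathcal A(U)W_x+\mathcal B(U)\big)_x+(0,q/c_v,-1)f,\tag{3}$$

where $\mathcal A,\mathcal B$ are smooth near $0$ and vanish at $0$. The equations for $Y$ involve $z$ only through $f$.

Define

$$[h]_p=\sup_{0<t\le T}\|h(t)\|_p+\sup_{0<s<t\le T}\Big(\frac t{t-s}\Big)^{1/4}\|h(t)-h(s)\|_p$$

and $\|U\|_{X_p}=[U]_p+[\sqrt t\,W_x]_p$. Note that $[gh]_p\le[g]_\infty[h]_p$.

**Lemma 1.** Let $k>0$ and $1\le p\le\infty$. The Duhamel solution of $h_t-kh_{xx}=F_x+g$ satisfies, uniformly in $T$,

$$[h]_p+[\sqrt t\,h_x]_p\lesssim\|h(0)\|_p+[\sqrt t\,F]_p+T\sup_t\|g\|_p .$$

*Proof.* Normalize the right side to $1$. By scaling, it suffices to bound $h$ and $h_x$ at time $1$, and their increments from $s=1-l\ge\frac12$ to $1$ by $Cl^{1/4}$. On $L^p$,

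$$\|\partial_x^jS_{kt}\|\lesssim t^{-j/2},\qquad\|\partial_x^j(S_{k(t+l)}-S_{kt})\|\lesssim t^{-j/2}\min(1,l/t).$$

Integrating these bounds handles every term, with increments $O(\sqrt l)$, except the contribution of $F$ to $h_x$. With $E(t)=\partial_x^2S_{kt}$, that contribution is

$$I(s)=\int_0^sE(s-\tau)\big(F(\tau)-F(s)\big)d\tau+k^{-1}(S_{ks}-1)F(s).$$

It is bounded because $\|F(\tau)-F(s)\|_p\lesssim\tau^{-1/2}(s-\tau)^{1/4}$. Moreover,

$$
\begin{aligned}
I(1)-I(s)={}&\int_0^s\big(E(1-\tau)-E(s-\tau)\big)\big(F(\tau)-F(s)\big)d\tau+\int_s^1E(1-\tau)\big(F(\tau)-F(1)\big)d\tau\\
&+k^{-1}(S_{kl}-1)\big(F(1)-F(s)\big)+k^{-1}(S_k-S_{ks})F(s),
\end{aligned}
$$

and the same bounds make each term $O(l^{1/4})$. ∎

**Proposition 2.** There are $\varepsilon_0,T>0$ such that (3) has a solution on $[0,T]$ whenever $U_0\in L^1\cap BV$ and $\|U_0\|_\infty\le\varepsilon_0$. Two such solutions satisfy, for $1\le p\le\infty$,

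$$\|U-\tilde U\|_{X_p}\lesssim\|U_0-\tilde U_0\|_p,\tag{4}$$

$$\sqrt t\,\|(u-\tilde u,e-\tilde e)_x(t)\|_p\lesssim\|Y_0-\tilde Y_0\|_p+\sup_{s\le t}\|f-\tilde f\|_p.\tag{5}$$

The construction commutes with translations in $x$ and $t$, and $z\equiv0$ if $z_0=0$.

*Proof.* Let $\Psi(U)$ solve (3) with data $U_0$ and with the right sides evaluated at $U$. On a small ball $\|U\|_{X_\infty}\le\varepsilon$, Lemma 1 and the product inequality give

$$\|\Psi(U)-\tilde\Psi(\tilde U)\|_{X_p}\le C\|U_0-\tilde U_0\|_p+C(\varepsilon+\sqrt T)\|U-\tilde U\|_{X_p}.$$

For the reaction term this uses only $|f-\tilde f|\lesssim|U-\tilde U|$.

Fix $\varepsilon,T$ with $C(\varepsilon+\sqrt T)\le\frac12$, and take $\varepsilon_0\ll\varepsilon$. Then $\Psi$ is a contraction of the ball, and iterating from $0$ gives (4). The same estimate applied only to the equations for $Y$ gives (5).

Finally, $\|U(s+\cdot)\|_{X_\infty}\lesssim\|U\|_{X_\infty}\lesssim\varepsilon_0$. After decreasing $\varepsilon_0$, uniqueness in the ball shows that translates are the fixed points for their own data. The iteration preserves $z\equiv0$ when $z_0=0$. ∎

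Part 3 of Theorem A is (4) with $p=1$.

**Proof of part 2.** Taking $\tilde U=0$ in (4) bounds $\|U\|_{L^1\cap L^\infty}$ and $\sqrt t\|W_x\|_{L^1\cap L^\infty}$ by $C\delta$. Taking for $\tilde U$ a space translate of $U$, with $p=1$, gives

$$\operatorname{TV}(U(t))+\sqrt t\operatorname{TV}(W_x(t))\lesssim\operatorname{TV}(U_0).\tag{6}$$

Integrating $v_t=u_x$ now gives the estimates on $v(t)-v(s)$.

By (3) and (6), $\|U(s+l)-U(s)\|_1\lesssim\delta l/\sqrt s$. Apply (4) to the data $U(t/2+l)$ and $U(t/2)$:

$$\|W(t+l)-W(t)\|_\infty\le\|W_x(t+l)-W_x(t)\|_1\lesssim\delta l/t .$$

This proves the bound on (2). The three fluxes are Lipschitz because their derivatives are $u_t$, $c_v\theta_t$ and $z_t+f$.

Finally, $\mu v_t=\sigma v+a\theta$, where $\sigma$ and $\theta$ are continuous in $x$. So the jump of the BV function $v(t)$ at any point is that of $v_0$ times $\exp(\mu^{-1}\int_0^t\sigma)$. This factor is at most $2$ for small $T$. ∎

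Only $\|U_0\|_\infty$ had to be small in this argument. Hence **the solution continues as a weak solution as long as $\|U\|_\infty\le\varepsilon_0$.**

**Uniqueness.** Let $\Delta$ denote the difference between our solution and any weak solution with the same data. For a short time both volumes are bounded below. By (2),

$$\mathcal E(t)=\sup_{s\le t}\|\Delta W\|_2^2+\int_0^t\|\Delta W_x\|_2^2\,ds$$

is finite, and $\|\Delta\rho(t)\|_2^2\le t\mathcal E(t)$. Both gradients $W_x$ are $O(t^{-1/2})$ in $L^\infty$, so the energy estimates for $\Delta u$ and $\Delta z$ give

$$\sup_{s\le t}\|\Delta(u,z)\|_2^2+\int_0^t\|\Delta(u,z)_x\|_2^2\lesssim\int_0^t\big(s^{-1}\|\Delta\rho\|_2^2+\|\Delta W\|_2^2\big)ds\lesssim t\mathcal E(t).$$

The estimate for $\Delta e$ has the additional term $\int_0^t(s^{-1}\|\Delta u\|_2^2+\|\Delta u_x\|_2^2)\,ds$, which is $O(t\mathcal E(t))$ by the previous line. So $\mathcal E(t)\lesssim t\mathcal E(t)$, and $\mathcal E=0$ for small $t$. Restarting at the last time of agreement proves uniqueness. ∎

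## 3. Reduction to a linear estimate

Write the equations for $Y$ as

$$Y_t=\mathbf AY_x+\mathbf BY_{xx}+f\mathbf b+\mathcal N_x,$$

where

$$\mathbf A=\begin{pmatrix}0&1&0\\a&0&-a\\0&-a/c_v&0\end{pmatrix},\qquad\mathbf B=\operatorname{diag}(0,\mu,\nu/c_v),\qquad\mathbf b=(0,0,q/c_v).$$

The nonlinearity has $\mathcal N_1=0$ and

$$v\mathcal N_2=a\rho(e-\rho)-\mu\rho u_x+\frac{au^2}{2c_v},\qquad c_vv\mathcal N_3=-\nu\rho e_x+\Big(\mu-\frac\nu{c_v}\Big)uu_x-a(\eta-\rho)u .$$

Let $\mathbf r=(1,0,1)$, which spans $\ker\mathbf A$. For any scalar function $w$, put

$$V=Y-w\mathbf r,\qquad G=(V,u_x,e_x).$$

Since $u=V_2$ and $e-\rho=V_3-V_1$,

$$|\mathcal N|\lesssim|U|\,|G|.\tag{7}$$

**The symbol.** Let $\mathcal L(\xi)=i\xi\mathbf A-\xi^2\mathbf B$. Both matrices are symmetric for the inner product with weights $(a,1,c_v)$. The matrix $\mathbf A$ has simple eigenvalues $c_0=0$ and $c_\pm=\pm(a+a^2/c_v)^{1/2}$, with unit eigenvectors $r_j$ and projections $\Pi_j$.

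No $r_j$ lies in $\ker\mathbf B$. Hence $\kappa_j=\langle\mathbf Br_j,r_j\rangle>0$, and all eigenvalues of $\mathcal L(\xi)$ have negative real part when $\xi\ne0$. Near $0$ the eigenvalues are $ic_j\xi-\kappa_j\xi^2+O(\xi^3)$, with projections $\Pi_j+O(\xi)$. Using compactness away from $0$, we get for each $R$

$$e^{t\mathcal L(\xi)}=\sum_je^{(ic_j\xi-\kappa_j\xi^2)t}\Pi_j+O_R\big(|\xi|e^{-c_R\xi^2t}\big),\qquad|\xi|\le2R.\tag{8}$$

Direct computation gives $\kappa_0=\kappa$ and $\Pi_0\mathbf b=q'\mathbf r$, where $q'=q/(a+c_v)$.

**The decay norm.** For $t_*\ge T$ put

$$\|h\|_*=\sup_{0<t\le t_*}\big(t^{1/4}\|h(t)\|_2+t^{1/2}\|h(t)\|_\infty\big),$$

and write $\|h\|_{*,T}$ when $t_*=T$. If a Fourier multiplier $E(t)$ has symbol $O(|\xi|e^{-c\xi^2t})$, its kernel has $L^2$ norm $O(t^{-3/4})$. Young's inequality then gives

$$\Big\|\int_0^tE(t-s)h(s)\,ds\Big\|_*\lesssim\|h\|_\dagger:=\sup_{0<t\le t_*}\big(t^{1/2}\|h\|_1+t^{3/4}\|h\|_2\big).\tag{9}$$

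Let $P$ have symbol $\chi(\xi/R)$, where $\chi$ is smooth, equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $Y^{\rm lin}$ solve the equation for $Y$ with the same data and the same $f$, but with $\mathcal N$ omitted.

**Lemma 3.** There are $R,\varepsilon_1>0$ with the following property. If $w(t)\in L^1\cap BV$ and

$$\|U\|_\infty+\|w\|_\infty+t^{1/4}\|U\|_2\le\varepsilon_1\quad\text{on }(0,t_*],\tag{H}$$

then, uniformly in $t_*$,

$$\|G\|_*\lesssim\beta:=\|G\|_{*,T}+\|w_x\|_*+\|f\|_*+\|P(Y^{\rm lin}-w\mathbf r)\|_* ,$$

provided $\|G\|_*$ is finite.

*Proof.* Write $M=\|G\|_*$. Only constants marked $C_R$ depend on $R\geq1$.

*Gradients.* For $t\ge T$, start at $s=t-T/2$ and compare $U$ with the solution $\tilde U$ with data $(w(s)\mathbf r,0)$. It has $\tilde f=0$. Applying (4) to its space translates gives $\|\tilde U_x(t)\|_p\lesssim\|w_x(s)\|_p$. By (5),

$$\|(u_x,e_x)(t)\|_p\lesssim\|V(s)\|_p+\|w_x(s)\|_p+\sup_{[s,t]}\|f\|_p .$$

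Thus $M\lesssim\|V\|_*+\beta$.

*Low frequencies.* By (7) and (H), $\|\mathcal N\|_*+\|\mathcal N\|_\dagger\lesssim\varepsilon_1M$. Duhamel's formula, (8) and (9) give $\|PV\|_*\le\beta+C_R\varepsilon_1M$.

*High frequencies.* Write $Q=1-P=J\partial_x$. The kernel of $J$ is the Heaviside function minus the primitive of the kernel of $P$, so its $L^1$ norm is $C/R$. The function $m=\mu Q\rho-Ju$ satisfies the damped equation

$$m_t+\frac a\mu m=-\frac a\mu Ju+aJe_x-Q\mathcal N_2 .$$

The right side has $\|\cdot\|_*$ norm $O((R^{-1}+\varepsilon_1)M)$. Also $\|m(T)\|_{L^2\cap L^\infty}\lesssim\beta$, since $Q\rho=QV_1+Jw_x$. Integrate from $T$ and use

$$QV=\big(\mu^{-1}(m+Ju),\,Ju_x,\,Je_x\big)-(Jw_x)\mathbf r .$$

This gives $\|QV\|_*\lesssim\beta+(R^{-1}+\varepsilon_1)M$.

Altogether $M\lesssim\beta+(R^{-1}+C_R\varepsilon_1)M$. Choose $R$ large, then $\varepsilon_1\ll\varepsilon_0$ small. ∎

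## 4. Global existence and decay

Let $w$ describe the heat released by the reaction:

$$w_t=\kappa w_{xx}+q'f,\qquad w(0)=0.\tag{10}$$

For small $\delta$, Section 2 gives (H) with $t_*=T$, and $\|G\|_{*,T}\lesssim\delta$. Assume (H) up to some $t_*\ge T$. We show that its left side is $O(\delta)$.

**Step 1: the reactant.** Put $d=D/v^2$. Kato's inequality gives

$$|z|_t-(d|z|_x)_x\le-|f|.\tag{11}$$

Integration, comparison with Aronson's bound, and the energy estimate for $z$ give respectively

$$\int_0^{t_*}\|f\|_1\,dt\le\delta,\qquad|z(t)|\lesssim S_{Ct}|z_0|,\qquad\int_{t/2}^t\|z_x\|_2^2\,ds\lesssim\delta^2t^{-1/2}.\tag{12}$$

In particular $\|z\|_*+\|f\|_*\lesssim\delta$.

If $\phi(1)>0$, decrease $\varepsilon_1$ so that $\phi(\theta)\ge\phi(1)/2$. Then (11) gives $\|f\|_{L^1\cap L^\infty}\lesssim\delta e^{-ct}$. If $\phi(1)=0$, then $|f|\lesssim|\eta||z|$, and $\|\eta\|_2\lesssim t^{-1/4}$ by (H). In both cases $\|f\|_\dagger\lesssim\delta$, so $\|w_x\|_*\lesssim\delta$ by (9).

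**Step 2: sound waves.** Insert (8) in Duhamel's formula for $PY^{\rm lin}$. The data contribute $O(\delta)$ in $\|\cdot\|_*$. So does the remainder in (8), by (9). The source term with $j=0$ is exactly $Pw\mathbf r$. It remains to estimate

$$\Sigma_\pm(x,t)=\int_0^t\big(S_{\kappa_\pm(t-s)}f(s)\big)\big(x+c_\pm(t-s)\big)\,ds .$$

By (12), $\|\Sigma_\pm\|_1\le\delta$, and the times $s<t/2$ contribute $O(\delta t^{-1/2})$ in $L^\infty$. If $\phi(1)>0$, so do the times $s>t/2$.

For the case $\phi(1)=0$ we use transversality. For fixed $k>0$ and all $s_0<t$,

$$\int_{s_0}^t\big(S_{\kappa_\pm(t-s)+k(s-s_0)}|g|\big)\big(x+c_\pm(t-s)\big)\,ds\lesssim\|g\|_1 .\tag{13}$$

Indeed, each kernel here is at most a constant times the heat kernel at time $\max(k,\kappa_\pm)(t-s_0)$. The integral of that kernel along the line is at most $1/|c_\pm|$.

For $s\in[t/2,t]$,

$$|f(s)|\lesssim(|V|+|w|)|z|\lesssim t^{-1/2}\Big(\|G\|_*\,S_{Cs}|z_0|+\delta\int_0^sS_{\kappa(s-s_0)}|f(s_0)|\,ds_0\Big).$$

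Apply (13) to both terms, and interpolate with the $L^1$ bound. This gives $\|\Sigma_\pm\|_*\lesssim\delta(1+\|G\|_*)$. Lemma 3 now yields, for small $\delta$,

$$\|G\|_*\lesssim\delta.\tag{14}$$

**Step 3: closing the bootstrap.** Fix $t$ and split $w=w_1+w_2$, according to whether the source acts before or after $t/2$. By (12), $\|w_1(t)\|_2\lesssim\delta t^{-1/4}$ and $\|w_1(t)\|_\infty\lesssim\delta t^{-1/2}$. On $[t/2,t]$,

$$(\partial_t-\kappa\partial_x^2)(w_2+q'z)=q'\big((d-\kappa)z_x\big)_x .$$

The energy estimate and (12) give $\|w_2(t)\|_2\lesssim\delta t^{-1/4}$. Hence $\|w\|_\infty^2\le\|w\|_2\|w_x\|_2\lesssim\delta^2$ for $t\ge T$.

Together with (14), this bounds the left side of (H) by $C\delta$. By continuity and the continuation criterion, the solution is global and (14) holds for all time.

**Step 4: decay.** Estimates (12) and (14), with the local bounds, give the claimed decay of $u,z,u_x,\theta_x$. For $z_x$, apply (4) at time $t-T/2$ to the data $(Y,z)$ and $(Y,0)$. This gives $\|z_x(t)\|_\infty\lesssim\|z(t-T/2)\|_\infty\lesssim\delta t^{-1/2}$.

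Both $\rho$ and $\eta$ equal $w_2+O(\delta t^{-1/2})$, so it remains to bound $w_2$ for $t\ge2$.

If $\phi(1)>0$ or $\phi(\theta)=O(\eta^2)$, then $\|f(s)\|_1\lesssim\delta/s$. Hence

$$\|w_2(t)\|_\infty\lesssim\delta\int_{t/2}^t(t-s)^{-1/2}s^{-1}\,ds\lesssim\delta t^{-1/2}.$$

In general, let $k=\max(\kappa,D)$, so that $S_{\kappa\tau}|f|\lesssim S_{k\tau}|f|$. The times $s\in[t-1,t]$ contribute $O(\delta t^{-1/2})$. For the others, (11) gives

$$\int_{t/2}^{t-1}S_{k(t-s)}|f|\,ds\le S_{kt/2}|z(t/2)|+\int_{t/2}^{t-1}\Big(\partial_xS_{k(t-s)}\big((d-D)|z|_x\big)+(D-k)\partial_x^2S_{k(t-s)}|z|\Big)ds .$$

Since $\|(d-D)z_x\|_2\lesssim\|\rho\|_2\|z_x\|_\infty\lesssim\delta^2t^{-3/4}$, the right side is at most

$$C\delta t^{-1/2}\big(1+(k-D)\log t\big).$$

The logarithm disappears when $\kappa\le D$. **Theorem A is proved.** ∎

When $\phi(1)=0$, the threshold $\delta_0$ and the constants in the general estimates depend on $\phi$ only through its Lipschitz constant. We use this below.

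## 5. Proof of Theorem B

Now $\kappa=100$ and $D=K=q'=1$. Put $\alpha=1/\kappa$. We will see that long, small, isobaric waves obey

$$w_t=\kappa w_{xx}+F(w)z,\qquad z_t=z_{xx}-F(w)z.\tag{15}$$

Bounds for (15) under growth conditions on $F$ are proved in [LRR, W]. Herrero, Lacey and Velázquez [HLV] gave evidence of blow-up in systems of this kind. We construct a self-similar solution whose temperature rise far exceeds its fuel concentration, cut it off, and transfer it to (1).

### 5.1. A self-similar profile

Write $\langle\xi\rangle=1+|\xi|$. Asymptotic notation refers to $\varepsilon\to0$.

**Lemma 4.** For small $\varepsilon$ there are $\lambda>0$, $N=\varepsilon^{\alpha-1+o(1)}$ and positive even $C^2$ functions $H,Z$ with $H(0)=N$ and

$$\kappa H''-\xi H'+\varepsilon H=Z''-\xi Z'+\varepsilon Z=\omega Z,\qquad\omega=\lambda(H/N)^{-2/\varepsilon}.$$

They satisfy

$$N-C\le\frac H{\langle\xi\rangle^{\varepsilon}}\le N+o(1),\quad Z\lesssim\langle\xi\rangle^\varepsilon,\quad\omega\le\frac{\varepsilon^{-7\alpha}}{\langle\xi\rangle^{2}},\quad|H'|+|Z'|\lesssim\varepsilon^{-7\alpha}\langle\xi\rangle^{\varepsilon-1}.$$

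*Proof.* We work on $\xi\ge0$ and reflect at the end. Define $A>0$ by $e^{-A^2/2}=\varepsilon$. Then $e^{O(A)}=\varepsilon^{o(1)}$.

*The linear equations.* For $k\in\{1,\kappa\}$, let $\Phi_k$ be the multiple of

$$\int_0^\infty\big(1-e^{-\xi s-ks^2/2}\big)s^{-1-\varepsilon}\,ds$$

with $\Phi_k(0)=1$. Integration by parts gives $k\Phi_k''-\xi\Phi_k'+\varepsilon\Phi_k=0$. Splitting at $s=1/\langle\xi\rangle$ gives $\Phi_k=(1+O(\varepsilon))\langle\xi\rangle^\varepsilon$ and $\Phi_k'\asymp\varepsilon\langle\xi\rangle^{\varepsilon-1}$.

For $g\ge0$ of polynomial growth, put

$$I_kg(\xi)=\frac1{k\Phi_k(\xi)^2}\int_\xi^\infty g\Phi_k\,e^{(\xi^2-s^2)/2k}ds,\qquad n_k=\frac{I_kg(0)}{\Phi_k'(0)}\asymp\frac1\varepsilon\int_0^\infty g\Phi_ke^{-s^2/2k}ds.$$

Then $y=\mathcal G_kg:=\Phi_k\cdot(n_k-\int_0^\xi I_kg)$ solves $ky''-\xi y'+\varepsilon y=g$ with $y'(0)=0$. Fubini's theorem gives, for both values of $k$ and all $b\ge0$,

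$$\int_b^\infty I_kg\asymp\int_b^\infty g(s)\langle s\rangle^{-\varepsilon}\min\big(s-b,\langle s\rangle^{-1}\big)\,ds.\tag{16}$$

*A convex set of sources.* Let $\mathcal K$ consist of the continuous $g$ with $0\le g\le2^{3/\varepsilon}\langle\xi\rangle$ and

- (a) $n_1=1$ and $\int_0^\infty I_1g\le1$;
- (b) $g\le\varepsilon^2$ on $[0,A-3]$;
- (c) $\int_0^{A-2}g\le\int_{A-2}^{A-1}g$.

This set is convex and closed under locally uniform convergence. It contains a suitably normalized bump supported in $[A-2,A-1]$.

Let $g\in\mathcal K$. By (a), (b) and (16), $\int g\langle s\rangle^{-2}\lesssim1$ and $\int I_\kappa g\lesssim1$. So $[0,A-3]$ and $[A+1,\infty)$ contribute $o(1)$ to $n_1=1$. With (c), this gives

$$\int_{A-2}^{A+1}g=\varepsilon^{o(1)},\qquad N:=n_\kappa=\varepsilon^{\alpha-1+o(1)}.$$

Thus $H=\mathcal G_\kappa g$ satisfies $N-C\le H/\Phi_\kappa\le N$. For any $\lambda>0$, the function $\omega=\lambda(H/N)^{-2/\varepsilon}$ satisfies

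$$(\log\omega)'=\varepsilon^{-\alpha+o(1)}I_\kappa g-O(\langle\xi\rangle^{-1}).\tag{17}$$

Also, from the definition of $I_k$,

$$\varepsilon^{o(1)}\int_\xi^{A+20}g\le I_kg(\xi)\le\varepsilon^{o(1)}\qquad\text{on }[A-3,A+20].\tag{18}$$

In particular, $(\log\omega)'\ge\varepsilon^{-\alpha/2}$ on $[A-3,A-2]$.

*The fixed point.* The Neumann operator $-\partial_\xi^2+\xi\partial_\xi+\omega$ on $L^2(\mathbb R_+,e^{-\xi^2/2}d\xi)$ has compact resolvent. Its principal eigenvalue is continuous and strictly increasing in $\lambda$, and vanishes at $\lambda=0$. At $\lambda=1$ it exceeds a fixed positive constant, because then $\omega\gtrsim\langle\xi\rangle^{-2}$.

Choose the unique $\lambda\in(0,1)$ for which it equals $\varepsilon$. Let $Z>0$ be the eigenfunction with $Z(0)=1$, and put $\tilde g=\omega Z$. We check that $\tilde g\in\mathcal K$.

Integrating the weighted Wronskian of $Z$ and $\Phi_1$ from infinity gives $Z=\mathcal G_1\tilde g$. Hence $\zeta=Z/\Phi_1$ is positive and decreasing, with $\zeta'=-I_1\tilde g$. This proves (a) and the growth bound.

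Since $I_1\tilde g\le e^{\xi^2/2}I_1\tilde g(0)\lesssim\varepsilon e^{\xi^2/2}$, we have $Z\asymp1$ on $[0,A-1]$. By (17),

$$\int_{A-2}^{A-1}\tilde g\gtrsim\omega(A-2),$$

so (a) forces $\omega(A-2)\lesssim1$. The rapid growth of $\omega$ on $[A-3,A-2]$ and (17) give

$$\sup_{[0,A-3]}\tilde g\lesssim A^Ce^{-\varepsilon^{-\alpha/2}}\omega(A-2),\qquad\int_0^{A-2}\tilde g\lesssim\varepsilon^{\alpha/2}\omega(A-2).$$

These prove (b) and (c).

For fixed $\varepsilon$, the functions $\tilde g$ are locally uniformly Lipschitz, so the map $g\mapsto\tilde g$ has relatively compact image. It is continuous because $(\lambda,Z)$ is unique. The Schauder–Tychonoff theorem gives a fixed point $g=\omega Z$.

*The bound on $\omega$.* If $\omega\ge\Lambda$ on $[\xi,\xi+2r]\subset[A-3,A+20]$, then (18) gives

$$\zeta(\xi)\ge\int_\xi^{\xi+r}I_1g\ge\varepsilon^{o(1)}\Lambda r^2\zeta(\xi+2r).\tag{19}$$

Choose $\xi_0\in[A-2,A+1]$ with $\int_{\xi_0}^{A+1}g=\varepsilon^{\alpha/2}$. By (17) and (18), $\omega'\ge\varepsilon^{-\alpha/2+o(1)}\omega$ on $[A-3,\xi_0]$. On that interval $\int\omega\gtrsim\int g=\varepsilon^{o(1)}$. So $\omega\ge\varepsilon^{-\alpha/2+o(1)}$ at $\xi_0$, and by (17) on all of $[A+1,A+20]$. Four applications of (19) with $r=1$ give $\zeta(A+9)\le\varepsilon^{2\alpha+o(1)}$.

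There is therefore a point $\xi_1\le A+10$ with

$$\omega\lesssim\varepsilon^{-6\alpha}\ \text{ on }[0,\xi_1],\qquad\zeta(\xi_1)\le\varepsilon^{2\alpha+o(1)}.$$

Indeed, if $\omega\le\varepsilon^{-6\alpha}$ on $[0,A+9]$, take $\xi_1=A+9$. Otherwise let $\xi\geq A-3$ be the first point where $\omega=\varepsilon^{-6\alpha}$, and take $\xi_1=\xi+2r$ with $r=\varepsilon^{2\alpha}$. By (17) and (18), $\omega\asymp\varepsilon^{-6\alpha}$ on $[\xi,\xi_1]$, and (19) applies.

By (16), $\int_{\xi_1}^\infty I_\kappa g\lesssim\zeta(\xi_1)=o(\varepsilon N)$. Hence $(H/\Phi_\kappa)^{-2/\varepsilon}$ changes by a factor $1+o(1)$ beyond $\xi_1$. Since $\Phi_\kappa^{2/\varepsilon}\asymp\langle\xi\rangle^2$, we get $\omega\lesssim A^2\varepsilon^{-6\alpha}\langle\xi\rangle^{-2}$ everywhere.

The remaining bounds follow from the formula for $\mathcal G_k$, using $\varepsilon N=o(1)$ and $I_kg\lesssim\varepsilon^{-7\alpha}\langle\xi\rangle^{-1}$. ∎

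### 5.2. Cutting off

**Lemma 5.** For each $n$ there are a Lipschitz $F\ge0$ with compact support in $(0,\infty)$, a time $t_1\in[\frac14,\frac12]$, and a solution $(w^\circ,z^\circ)$ of (15) with nonnegative $C^2_c$ data, such that

$$\|(w^\circ_0,z^\circ_0)\|_1\le1/n,\qquad\|w^\circ(t_1)\|_\infty\ge n.$$

*Proof.* Put $\ell=\sqrt{1-2t}$ and $L=\varepsilon^{-3/4}$, and define $t_1$ by $\ell(t_1)^\varepsilon=\frac12$. Set

$$\bar w=N+3-\ell^\varepsilon H(x/\ell),\qquad\bar z=\ell^\varepsilon Z(x/\ell).$$

For $|x|\le3L$ and $t\le t_1$, Lemma 4 gives $2\le\bar w\le N/2+C$ and $\bar z\lesssim1$. In this region $\bar w\lesssim1$ if $t=0$ or $|x|\ge1$, and $|\bar w_x|+|\bar z_x|\lesssim1$ if $|x|\ge L$.

Choose a Lipschitz $F\geq0$ supported in $[\frac12,N]$, affine on $[\frac12,1]$, with

$$F(s)=\lambda\big((N+3-s)/N\big)^{-2/\varepsilon}\qquad\text{for }1\le s\le3N/4.$$

In the region above, $(\bar w,\bar z)$ solves (15) exactly, and

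$$F(\bar w)=\ell^{-2}\omega(x/\ell)\le\varepsilon^{-7\alpha}(\ell+|x|)^{-2}.$$

Let $\psi$ be a cutoff at scale $L$, equal to $1$ for $|x|\le2L$ and to $0$ for $|x|\ge3L$. Then $\psi(\bar w,\bar z)$ solves (15) up to a residual $O(1/L)$ supported in $|x|\ge2L$. Let $(w^\circ,z^\circ)$ be the exact solution with the same data, and let $E$ be the difference.

For $|x|\le3L$ and $s\le\bar w+\sqrt\varepsilon$, we have $F(s)+|F'(s)|\lesssim(\varepsilon N)^{-1}F(\bar w)$. Also $F$ vanishes near $0$. So, as long as $\|E\|_\infty\le\sqrt\varepsilon$, the two reaction terms differ by at most

$$\varepsilon^{-1/10}(\ell+|x|)^{-2}|E|.$$

This coefficient is at most $1$ for $|x|\ge L$. The integral of its supremum over $[0,t_1]$ is at most $\varepsilon^{-11/10}$.

First apply Gronwall's inequality to $\sup_x|E|/\cosh(Lx/\kappa)$. Both heat semigroups grow by at most $e^{L^2t/\kappa}$ in this norm, and the residual has norm $O(e^{-2L^2/\kappa})$. Since $L^2=\varepsilon^{-3/2}$,

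$$\sup_{|x|\le L}|E|\lesssim\exp\big(C\varepsilon^{-11/10}-L^2/2\kappa\big)\le e^{-L^2/3\kappa}.$$

With this bound on $|x|\le L$, the unweighted Gronwall inequality gives $\|E\|_\infty\lesssim1/L\ll\sqrt\varepsilon$. The estimates therefore persist up to $t_1$.

So $w^\circ(0,t_1)\ge N/2$, while the data have $L^1$ norm $O(L)$. Multiply the solution by $\varepsilon^{7/8}$ and replace $F$ by $F(\varepsilon^{-7/8}\,\cdot)$. The lemma follows because $\varepsilon^{7/8}L\to0$ and $\varepsilon^{7/8}N\to\infty$. ∎

### 5.3. Transfer to Navier–Stokes

Fix a large $n$, the objects in Lemma 5, and $s_0\in(0,1)$. For small $h>0$ take

$$v_0=\theta_0=1+hw_0^\circ(hx),\qquad u_0=0,\qquad z_0=hz_0^\circ(hx).$$

Then $\delta\le C/n+O(h)$. Call $\phi\ge0$ *admissible* if it is $1$-Lipschitz, $\phi(1)=0$, and

$$|\phi(1+s)-h^2F(s/h)|\le h^3\qquad\text{for }|s|\le s_0 .$$

**Claim.** For all small $h$ and all admissible $\phi$, we have $\sup_t\sqrt t\|\eta(t)\|_\infty\ge n/4$.

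All estimates in its proof are uniform in $\phi$. By (4), $\|U\|_\infty=O(h)$ on bounded time intervals. By Theorem A, it tends to $0$ as $t\to\infty$, uniformly in $h$. Hence $\sup_t\|U\|_\infty\to0$ as $h\to0$, and so $|f|\lesssim h^2|z|$.

Take $t_*=h^{-2}$, and let $w$ solve the equation in (10), now with $w(0)=hw_0^\circ(h\,\cdot)$. Then $\|w\|_\infty\lesssim h$, so (H) holds by Section 4. We estimate each term of $\beta$ in Lemma 3.

- By (4) and (6), $\|G\|_{*,T}\lesssim h^{1/2}$.
- We have $\|f\|_p\lesssim h^{3-1/p}$, so $\|f\|_*+\|f\|_\dagger+\|w_x\|_*\lesssim h$.
- We have $Y_0=w(0)\mathbf r$ and $\Pi_\pm\mathbf r=0$. By (8) and $\|w_x(0)\|_2\lesssim h^{3/2}$, the data contribute $O(h)$ to $\|P(Y^{\rm lin}-w\mathbf r)\|_*$. So does the remainder in (8) acting on $f$.
- By (12) and (13), $\|\Sigma_\pm\|_1\lesssim1$ and $\|\Sigma_\pm\|_\infty\lesssim h^2$. Hence $\|\Sigma_\pm\|_*\lesssim h^{1/2}$.

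Lemma 3 gives $\eta=w+O(h^{1/2}t^{-1/2})$ for $t\le h^{-2}$.

Put $(w^h,z^h)(X,\tau)=h^{-1}(w,z)(X/h,\tau/h^2)$. This pair has data $(w_0^\circ,z_0^\circ)$ and solves

$$w^h_\tau=\kappa w^h_{XX}+b^hz^h,\qquad z^h_\tau=(v^{-2}z^h_X)_X-b^hz^h,\qquad b^h=F(w^h)+O(h^{1/2}\tau^{-1/2}).$$

Here $v\to1$ uniformly, $z^h$ is bounded in $L^2\cap L^\infty$, and $F$ is bounded and Lipschitz. Subtract (15). The $L^2$ energy estimate and Gronwall's inequality give $w^h(t_1)\to w^\circ(t_1)$ in $L^2$. At $t=t_1/h^2$, therefore,

$$\liminf_{h\to0}\sqrt t\,\|\eta(t)\|_\infty\ge\sqrt{t_1}\,\|w^\circ(t_1)\|_\infty\ge n/2 .$$

This proves the claim.

It remains to obtain a single $\phi$. Let $F_n$ come from Lemma 5 and put $\phi_n(\theta)=h_n^2F_n((\theta-1)/h_n)$. Inductively, choose $s_n\in(0,1)$ so that all earlier $\phi_m$ vanish on $[1-s_n,1+s_n]$. Then choose $h_n<h_{n-1}$ so small that:

- the claim holds with $s_0=s_n$, and the data have $\delta\lesssim1/n$;
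- $\phi_n$ is $1$-Lipschitz and supported in $(1,1+s_n)$;
- $\phi_n\le h_{n-1}^3$.

The supports lie in disjoint intervals. Hence $\phi=\sum_n\phi_n$ is $1$-Lipschitz and is admissible at every stage. **Theorem B is proved.** ∎
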